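\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Intersection Bodies of Polytopes and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The intersection body of a polytope is known to be semialgebraic. We extend this to all convex bodies whose parallel section functions are piecewise rational, a class that includes the spectral polytopes in compact Lie algebras. We also prove a converse: polytopes are the only convex bodies for which the intersection body of every translate has a piecewise rational radial function. For polytopes we determine the degrees of the components of the algebraic boundary, bound them sharply by the number of edges, and prove the conjecture of Berlow, Brandenburg, Meroni and Shankar on the cube.
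\end{abstract}

\section{Introduction}

The subject of this paper is the algebraic nature of intersection bodies. Lutwak \cite{Lut} associated to a convex body $K\subset\R^d$ the starshaped set $IK$ whose radius in a direction $u$ is the volume of $K\cap u^\perp$. This construction was the key to the Busemann--Petty problem and has become a basic tool of geometric tomography \cite[Chapter 8]{Gar}. The volume of a section is an integral, so one expects it to depend transcendentally on the hyperplane. For smooth bodies, the exceptions are the topic of a line of research going back to Newton and Arnold \cite{ABKVY}. Ellipsoids of odd dimension are the only smooth convex bodies with polynomial parallel section functions \cite{KMY}, and the only ones with algebraic cut-off volumes \cite{Shan}.

Polytopes behave differently. Berlow, Brandenburg, Meroni and Shankar \cite{BBMS} proved that the intersection body of a polytope $P$ is semialgebraic, with a piecewise rational radial function. They bounded the degrees of the components of its algebraic boundary by $f_1-(d-1)$, where $f_1$ is the number of edges of $P$. They also conjectured that the centered $d$-cube gives exactly $2d$ linear components. Later work added the dependence on translations \cite{BM}, integrals of polynomials over affine sections \cite{BDM}, and explicit formulas for small cubes \cite{BDLM}. The largest number of vertices of a section was found in \cite{DLT}, in terms of the number of vertices of $P$. All of these results concern polytopes only.

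We strengthen the theorem of \cite{BBMS} in three ways. First, Theorem~\ref{thm:semialg} weakens its hypothesis. If the volumes of parallel sections of a convex body $K$ are piecewise rational in the height, for a non-null set of directions, then $I(K+t)$ is semialgebraic for all $t$. Nothing is assumed about the boundary of $K$ or about the dependence on the direction. The proof combines a growth estimate for section volumes in the complex domain with the fact that the moments of $K$ are polynomials in the direction. Second, Theorem~\ref{thm:converse} turns the result of \cite{BBMS} into a characterization: $K$ is a polytope if and only if the radial function of $I(K+t)$ is piecewise rational for all $t$. Third, we make the semialgebraic description exact. Theorem~\ref{thm:degree} computes the degree of every component of the algebraic boundary. Theorem~\ref{thm:bound} replaces $f_1-(d-1)$ by
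\begin{equation}\label{eq:B}
B_d(f_1)=\begin{cases}
\frac23 f_1 & d=3,\\
f_1+3-2\sqrt{f_1+2} & d=4,\\
f_1+(d-3)-\sqrt{(d-3)(2f_1+d-3)} & d\ge5,
\end{cases}
\end{equation}
which is attained in each dimension for infinitely many values of $f_1$. Section~\ref{sec:cube} settles the conjecture on the cube. We do not classify all convex bodies with a semialgebraic intersection body; see Remark~\ref{rem:limits}.

\section{The Intersection Body of a Spline Body is Semialgebraic}\label{sec:semialg}

Throughout, $d\ge2$ and a convex body is a compact convex subset of $\R^d$ with non-empty interior. Its support function is $h_K$. For semialgebraic geometry we refer to \cite{BCR}.

\begin{definition}
The \emph{parallel section function} of $K$ in the direction $x\neq0$ is
\[
a_x(s)=A_K(x,s)=\frac1{\|x\|}\vol_{d-1}\{y\in K\mid \ip xy=s\}.
\]
The \emph{intersection body} $IK$ consists of the origin and all $x\ne0$ at which its \emph{radial function} $\rho_{IK}(x)=A_K(x,0)$ is at least $1$.
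\end{definition}

Thus $\rho_{I(K+t)}(x)=A_K(x,-\ip xt)$. The function $a_x$ is continuous on its support $[-h_K(-x),h_K(x)]$ and positive in the interior. Its moments
\[
m_k(x)=\int s^ka_x(s)\,ds=\int_K\ip xy^k\,dy
\]
are polynomials in $x$. We call a function on $\R^n$ \emph{piecewise rational} if, for some non-zero polynomial $g$, it agrees with a rational function on each connected component of $\{g\ne0\}$.

\begin{example}\label{ex:brion}
Let $P\subset\R^n$ be a full-dimensional polytope. For a vertex $v$, triangulate the cone spanned by $P-v$ without new rays, and put
\begin{equation}\label{eq:fv}
f_v(x)=\sum\frac{|\det(u_1,\dots,u_n)|}{\ip x{u_1}\cdots\ip x{u_n}},
\end{equation}
where $u_1,\dots,u_n$ generate a maximal cone of the triangulation and the sum is over these cones. This rational function is the Laplace transform of the cone, so it does not depend on the triangulation. Brion's formula \cite{Bri,Bar} states that, for generic $x$,
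\begin{equation}\label{eq:brion}
\int_Pe^{-\ip xy}\,dy=\sum_ve^{-\ip xv}f_v(x).
\end{equation}
Replace $x$ by $\tau x$ and invert the Laplace transform in $\tau$. For $n=d$ this gives the known formula (cf.\ \cite{Law})
\begin{equation}\label{eq:vertex}
A_P(x,s)=\frac1{(d-1)!}\sum_v\bigl(s-\ip xv\bigr)_+^{d-1}f_v(x).
\end{equation}
So $a_x$ is piecewise polynomial, and $\rho_{I(P+t)}$ is piecewise rational for every $t$. For the cube $[-1,1]^d$ one has $f_v(x)=\prod_i(-v_i/x_i)$.
\end{example}

We first show that rational pieces of $a_x$ are polynomials. The technique of dragging contours is classical \cite{Nil}. For smooth bodies, a related use of generic directions appears in \cite{Shan}.

\begin{lemma}\label{lem:growth}
Let $K$ be a semialgebraic convex body. For almost every $x$, any rational function that agrees with $a_x$ on an open interval is a polynomial of degree at most $d-1$.
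\end{lemma}

\begin{proof}
Let $g_d$ be a squarefree real polynomial vanishing on $\partial K$. Choose the last coordinate axis so that the degree of $g_d$ in $y_d$ equals its total degree. Let $g_{d-1}$ be the squarefree part of the discriminant of $g_d$ in $y_d$, a polynomial on the quotient by this axis. Continuing in this way gives $g_k(y_1,\dots,y_k)$ for $k=d,\dots,1$. Each step excludes only a proper algebraic set of axes. By Fubini's theorem on the flag manifold, for almost every $x$ the choices can be made with $y_1=\ip xy$.

Put $Y_k=\{g_k\neq0\}\subset\C^k$. For $y'\in Y_{k-1}$, the roots of $g_k(y',\cdot)$ are simple. By the choice of axes they lie in the open disc of radius $R(y')=C(1+\|y'\|)$, for a constant $C$. Call a holomorphic function $\phi$ on the universal cover of $Y_k$ \emph{tame} if
\[
|\phi|=O\bigl((1+\|y\|)^{d-k}\bigr)
\]
along every lift of every continuous semialgebraic map from a contractible semialgebraic set to $Y_k$. The implied constant may depend on the lift. Let $v_k(y_1,\dots,y_k)$ be the $(d-k)$-dimensional volume of the fiber of $K$, measured in the remaining coordinates. We claim that near each real point of $Y_k$, the function $v_k$ is a branch of a tame function.

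For $k=d$ it is locally constant. Assume the claim for $k\geq2$. Near a real point of $Y_{k-1}$, the real roots of $g_k(y',\cdot)$ divide the $y_k$-line into intervals. On each interval $v_k$ is analytic, and on the unbounded ones it vanishes. Hence $v_{k-1}$ is a sum of integrals
\[
\psi(y')=\int_\gamma\phi(y',y_k)\,dy_k ,
\]
where $\phi$ is tame and $\gamma$ is a semialgebraic arc that joins two roots and otherwise avoids the roots, together with a lift of its interior. Tameness bounds $\phi$ on every sector of finite angle at a root, locally uniformly in $y'$. So the integral converges, depends only on the homotopy class of the lifted arc, and is holomorphic in $y'$. The roots stay distinct over $Y_{k-1}$, so dragging $\gamma$ continues $\psi$ along every path in $Y_{k-1}$.

To see that $\psi$ is tame, take a semialgebraic map $\eta:Z\to Y_{k-1}$ as above and a branch of $\psi$ along it. By Hardt's triviality theorem \cite[Theorem 9.3.2]{BCR}, $Z$ is a finite union of contractible semialgebraic sets $Z_i$ over each of which the family of discs of radius $R(\eta(\zeta))$, with the roots marked, is semialgebraically trivial. At one point of $Z_i$, represent the branch by a semialgebraic arc inside the disc. The trivialization then gives a continuous semialgebraic family of arcs $\gamma_\zeta$, $\zeta\in Z_i$, that represents the branch. The real and imaginary parts of these arcs have a uniformly bounded number of intervals of monotonicity, so the arcs have length $O(R)$. Tameness, applied to $Z_i\times(0,1)\to Y_k$, gives $|\phi|=O(R^{d-k})$ on them. Therefore $|\psi|=O(R^{d-k+1})$, and the claim follows.

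Finally, $v_1$ is a constant multiple of $a_x$. If it agrees with a rational function $J$ on an interval, then $J$ is tame on $Y_1$. Since $Y_1$ is a finite union of contractible semialgebraic sets, $|J(s)|=O((1+|s|)^{d-1})$ on all of $Y_1$. So $J$ is a polynomial of degree at most $d-1$.
\end{proof}

The next proof uses linear relations among moments, as does Boman's work on supports of Radon transforms \cite{Bom}. The function $\Phi_K$ below is the Fantappi\`e transform of $K$. For polytopes its rationality is known \cite{GPSS}.

\begin{theorem}\label{thm:semialg}
For a convex body $K\subset\R^d$ the following are equivalent.
\begin{enumerate}
\item[(i)] The set of $x$ for which $a_x$ is piecewise rational is not a null set.
\item[(ii)] For every $x\neq0$, the function $a_x$ is piecewise polynomial of degree at most $d-1$.
\item[(iii)] The function $\Phi_K(x,z)=\int_K(z-\ip xy)^{-d-1}dy$, for $z>h_K(x)$, is rational in $(x,z)$.
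\end{enumerate}
In this case we call $K$ a \emph{spline body}. If $K$ is a spline body, then $K$ and $A_K$ are semialgebraic. In particular, $I(K+t)$ is semialgebraic for every $t\in\R^d$.
\end{theorem}

\begin{proof}
We use the following observation twice. Suppose that a homogeneous linear system in finitely many unknowns has coefficients in $\R[x]$, and has a non-zero solution for all $x$ in a non-null set. Then its maximal minors vanish identically. So it has a non-zero solution for every $x$, and also a non-zero solution over $\R[x]$.

Assume (i). We first show that $K$ is semialgebraic. If $a_x$ is piecewise rational, then $r\,\partial_s^n(q\,a_x)=0$ as a distribution, for some $n$ and non-zero polynomials $q,r$ in $s$. Hence there is an $N$ such that, for a non-null set of $x$, some non-zero operator $L=\sum_{i,j\le N}l_{ij}s^i\partial_s^j$ annihilates $a_x$. A compactly supported distribution vanishes if and only if all its moments do. So $La_x=0$ is a linear system in the $l_{ij}$ whose coefficients are constant multiples of the $m_k(x)$. Take a non-zero solution over $\R[x]$, and let $l(x,s)\neq0$ be the coefficient of the highest derivative. If $l(x,h_K(x))$ were non-zero, then $a_x$ would be analytic near $h_K(x)$, which it is not. Thus $l(x,h_K(x))=0$ for all $x\ne0$. A continuous function satisfying a non-zero polynomial equation is semialgebraic. Hence so are $h_K$ and $K$.

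Put $\sigma_x=\partial_s^da_x$. Its moments are polynomials in $x$, and
\[
\Phi_K(x,z)=\tfrac{(-1)^d}{d!}\,\sigma_x\Bigl(\frac1{z-s}\Bigr).
\]
For any polynomial $r$,
\begin{equation}\label{eq:cauchy}
r(z)\,\sigma_x\Bigl(\frac1{z-s}\Bigr)=\sigma_x\Bigl(\frac{r(z)-r(s)}{z-s}\Bigr)+(r\sigma_x)\Bigl(\frac1{z-s}\Bigr).
\end{equation}
The first term on the right is a polynomial in $z$. The second tends to $0$ as $z\to\infty$, and is identically zero only if $r\sigma_x=0$. Therefore
\begin{equation}\label{eq:kill}
r\sigma_x=0\iff r(z)\Phi_K(x,z)\text{ is a polynomial in }z.
\end{equation}
Moreover, such an $r\ne0$ exists exactly when $\sigma_x$ has finite support, that is, when $a_x$ is piecewise polynomial of degree at most $d-1$. This already shows that (iii) implies (i), and (ii) implies (i) trivially.

We continue to assume (i). By Lemma~\ref{lem:growth} there is an $n$ such that, for a non-null set of $x$, some $r\neq0$ of degree at most $n$ satisfies $r\sigma_x=0$. This is again a linear system with coefficients in $\R[x]$. Its solvability for every $x$ gives (ii). A solution over $\R[x]$ makes the right side of \eqref{eq:cauchy} a polynomial in $(x,z)$, which gives (iii).

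It remains to show that $A_K$ is semialgebraic. For every $x\ne0$ we now have
\[
\sigma_x=\sum_{j=1}^n\sum_{i=0}^{d-1}c_{ij}\,\delta^{(i)}_{h_j}
\]
with real numbers $c_{ij}$ and $h_j$. By Hermite interpolation, two distributions of this form are equal once their moments of order less than $2nd$ agree. So the tuples $(x,c,h)$ for which the displayed equality holds are described by finitely many polynomial equations. For any such tuple,
\[
A_K(x,s)=\sum_{j\,:\,h_j<s}\ \sum_{i=0}^{d-1}c_{ij}\frac{(s-h_j)^{d-1-i}}{(d-1-i)!}\qquad\text{for }s\notin\{h_1,\dots,h_n\},
\]
and $A_K(x,h_j)$ is the larger of the two one-sided limits. The Tarski--Seidenberg theorem completes the proof.
\end{proof}

By Example~\ref{ex:brion}, polytopes are spline bodies. They are the abelian case of the following family, which consists of analogues of the spectral polyhedra of \cite{SS}.

\begin{cor}\label{cor:lie}
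Let $G$ be a compact connected Lie group, whose Lie algebra $\mathfrak g$ has dimension at least two and carries an invariant inner product. Let $\mathfrak t$ be the Lie algebra of a maximal torus, and $P\subset\mathfrak t$ a full-dimensional polytope invariant under the Weyl group $W$. Then $K=\Ad(G)P$ is a spline body in $\mathfrak g$. Hence $I(K+t)$ is semialgebraic for every $t\in\mathfrak g$.
\end{cor}

\begin{proof}
The set $K$ is a convex body by Kostant's convexity theorem \cite{Kos}. Let $\Pi$ be the product of the positive roots, viewed as real linear forms on $\mathfrak t$. Harish-Chandra's formula \cite{HC} says that for $x,y\in\mathfrak t$,
\[
\Pi(x)\Pi(y)\int_Ge^{-\ip x{\Ad(g)y}}dg=c\sum_{w\in W}\det(w)\,e^{-\ip x{wy}},
\]
with a constant $c$. In Weyl's integration formula the density on $\mathfrak t$ is a multiple of $\Pi^2$. Together with \eqref{eq:brion}, this gives
\[
\int_Ke^{-\ip xy}dy=\frac{c'}{\Pi(x)}\int_P\Pi(y)e^{-\ip xy}dy=\frac{c'}{\Pi(x)}\,\Pi(-\partial_x)\sum_ve^{-\ip xv}f_v(x).
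\]
Fix a generic $x\in\mathfrak t$ and replace it by $\tau x$. The Laplace transform of $a_x$ is then $\tau^{-N}\sum_vp_v(\tau)e^{-\tau\ip xv}$ for some $N$ and polynomials $p_v$. So $\partial_s^Na_x$ has finite support. The conjugates of these $x$ fill $\mathfrak g$ up to a null set, and condition (i) holds.
\end{proof}

For the unitary group, this covers the unit balls of the operator norm, the nuclear norm and all Ky Fan norms on Hermitian matrices. For the special unitary group it covers the density matrices, translated to trace zero.

\begin{remark}\label{rem:limits}
It is not enough to assume that $K$ is semialgebraic. For the cylinder $\{y_1^2+y_2^2\le1,\ |y_3|\le1\}$ and $0<b<1$, we have
\[
\rho_{IK}(1,0,b)=2\sqrt{1-b^2}+\frac{2\arcsin b}{b}.
\]
On the other hand, a ball of even dimension is not a spline body, although $A_K$ is semialgebraic. We do not know whether Theorem~\ref{thm:semialg} still gives a semialgebraic $A_K$ when each $a_x$ is only assumed to be semialgebraic.
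\end{remark}

\section{Rational Radial Functions Characterize Polytopes}

We now prove that piecewise rationality, unlike semialgebraicity, does not extend beyond polytopes. The first step passes from central sections of translates to all sections.

\begin{lemma}\label{lem:pencils}
Suppose that $\rho_{I(K+t)}$ is piecewise rational for a non-null set of vectors $t$ with $0\notin K+t$. Then $K$ is a spline body, and $A_K$ is rational on every connected open set on which it is analytic.
\end{lemma}

\begin{proof}
Identify $(x,s)$ with the affine function $\ell(y)=\ip xy-s$, and write $A_K(\ell)$ for $A_K(x,s)$. Let $\mathcal M$ be the open convex set of pairs $(\ell_0,\ell_1)$ with $\ell_1>0$ on $K$. For such a pair, let $\nu$ be the image of the measure $dy/\ell_1(y)$ on $K$ under the map $\ell_0/\ell_1$. Its moments $\int_K\ell_0^k\ell_1^{-k-1}dy$ are real analytic on $\mathcal M$. If $\ell_0$ and $\ell_1$ are linearly independent, then $\nu$ has the density $\lambda\mapsto A_K(\ell_0-\lambda\ell_1)$.

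Let $\mathcal M_n\subseteq\mathcal M$ consist of the pairs for which $r\,\partial^n(q\nu)=0$ for some non-zero complex polynomials $q,r$ of degree at most $n^2$. The density is piecewise rational exactly when the pair lies in some $\mathcal M_n$. Taking moments turns the condition into countably many bilinear equations for $(q,r)$ in a product of projective spaces. Their coefficients are linear in the moments of $\nu$. By compactness, the equations have a common solution if and only if every finite subsystem has one. By elimination theory, the latter is a system of polynomial conditions on the coefficients. So $\mathcal M_n$ is the common zero set of a family of analytic functions, and is either null or all of $\mathcal M$.

Suppose that every $\mathcal M_n$ is null. The map
\[
(t,x_0,x_1)\mapsto\bigl(\ip{x_0}{\,\cdot+t},\ \ip{x_1}{\,\cdot+t}\bigr)
\]
is a submersion wherever $x_0,x_1$ are independent. By Fubini's theorem, for almost every $t$ only a null set of pairs $(x_0,x_1)$ is mapped into $\bigcup_n\mathcal M_n$. But if $0\notin K+t$, then a non-empty open set of pairs is mapped into $\mathcal M$, and the density is $\rho_{I(K+t)}(x_0-\lambda x_1)$. For $t$ as in the hypothesis, this is piecewise rational in $\lambda$ for almost every pair. This contradiction shows that $\mathcal M_n=\mathcal M$ for some $n$.

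Taking $\ell_1=1$ gives condition (i) of Theorem~\ref{thm:semialg}. So $K$ is a spline body and $A_K$ is semialgebraic. On a connected open set where $A_K$ is analytic, it is therefore a branch of an algebraic function. By Bertini's theorem, the minimal polynomial of this function stays irreducible, and of the same degree, over a general line. We have just seen that it has a rational root over an open set of real lines. Hence its degree is one.
\end{proof}

The second ingredient is the standard estimate for sections near a supporting hyperplane.

\begin{lemma}\label{lem:cap}
Suppose that $h=h_K$ is analytic near $x\ne0$, with Hessian $H$ at $x$. Then, with a constant $\kappa>0$ depending only on $d$,
\[
\lim_{\eps\downarrow0}\ \eps^{-(d-1)/2}A_K\bigl(x,h(x)-\eps\bigr)=\frac{\kappa}{\|x\|}\det(H|_{x^\perp})^{1/2}.
\]
\end{lemma}

\begin{proof}
For $y\in K$ with $\ip xy=h(x)-\eps$, put $u=(y-\nabla h(x))/\sqrt\eps$. For each fixed $w$, the inequality $\ip{x+\sqrt\eps\,w}{y}\le h(x+\sqrt\eps\,w)$ gives $\ip wu\le1+\frac12w^THw+o(1)$. So the rescaled sections are bounded, and they accumulate only in the image of the unit ball under $\sqrt2H^{1/2}$. This is an ellipsoid in $x^\perp$. If $H|_{x^\perp}$ is singular, it has volume zero and we are done. Otherwise $\partial K$ is smooth and positively curved near $\nabla h(x)$. The rescaled sections then converge to this ellipsoid, which is the Dupin indicatrix.
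\end{proof}

\begin{theorem}\label{thm:converse}
For a convex body $K\subset\R^d$ the following are equivalent.
\begin{enumerate}
\item[(a)] $K$ is a polytope.
\item[(b)] $\rho_{I(K+t)}$ is piecewise rational for every $t\in\R^d$.
\item[(c)] $\rho_{I(K+t)}$ is piecewise rational for a non-null set of $t$ with $0\notin K+t$.
\end{enumerate}
\end{theorem}

\begin{proof}
That (a) implies (b) is the result of \cite{BBMS}, see also \eqref{eq:vertex}. Clearly (b) implies (c). Assume (c), so that $K$ is a spline body by Lemma~\ref{lem:pencils}, and put $h=h_K$.

Write $\Phi_K=p/q$ with coprime homogeneous polynomials. As $\Phi_K$ is holomorphic near $(x,z)=(0,1)$, we have $q(0,1)\neq0$. So the irreducible factors of $q$ over $\R$ can be taken monic in the last variable. The point $h(x)$ lies in the support of $\sigma_x$, and thus $q(x,h(x))=0$ by \eqref{eq:kill}.

Since $h$ and $A_K$ are semialgebraic, there is a dense union of open balls $\Omega\subset\R^d$ with the following properties. On $\Omega$, the function $h$ is analytic and is a simple root of one irreducible factor $F$ of $q$. Moreover, for some $\eps>0$, the function $A_K$ is analytic on
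\[
\{(x,s)\mid x\in\Omega,\ h(x)-\eps<s<h(x)\}.
\]
By Lemma~\ref{lem:pencils} and condition (ii), $A_K$ agrees on this set with a non-zero $J\in\R(x)[s]$ of degree at most $d-1$ in $s$.

We claim that $F$ is linear. Suppose instead that its degree is $m\ge2$. Let $F^k$ be the highest power of $F$ dividing $J$ in $\R(x)[s]$. For generic $x\in\Omega$, the polynomial $J(x,\cdot)$ vanishes to order exactly $k$ at $h(x)$. Lemma~\ref{lem:cap} gives $k\ge(d-1)/2$, while $mk\le d-1$. Hence
\[
m=2,\qquad d=2k+1,\qquad J=c(x)F^k\quad\text{with } 0\ne c\in\R(x).
\]
Write $F=(s-\ip vx)^2-x^TMx$ with $M$ symmetric, and put $\omega(x)=h(x)-\ip vx$. Then $\omega^2=x^TMx$, and $\omega\ne0$ on $\Omega$. The Hessian of $h$ is $H=M/\omega-Mxx^TM/\omega^3$, so
\[
\det(H|_{x^\perp})=\|x\|^2\det(M)/\omega^{d+1}.
\]
Lemma~\ref{lem:cap} now reads $c\,(-2\omega)^k=\kappa\sqrt{\det M}\,|\omega|^{-k-1}$. Therefore $\omega^{2k+1}=\omega\,(x^TMx)^k$ is a constant multiple of $1/c$. So $\omega$ is a rational function, which contradicts the irreducibility of $F$.

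Thus, on each $\Omega$, the function $h$ is one of finitely many linear forms $\ip v\cdot$. Each such $v$ is a gradient of $h$, and so lies in $K$. The convex hull of these points has the same support function as $K$ on a dense set. Hence it equals $K$.
\end{proof}

\begin{remark}
A single position of $K$ does not suffice. The planar norm $(x_1^2+|x_1x_2|+x_2^2)/(|x_1|+|x_2|)$ is piecewise rational but not polyhedral. The intersection body of its unit ball $K$ is a rotated copy of $2K$.
\end{remark}

\section{Algebraic Boundary and Exact Degree}

Let $P\subset\R^d$ be a full-dimensional polytope. Its \emph{chambers} are the connected components of the complement of the hyperplanes $v^\perp$, where $v\neq0$ runs over the vertices. For a chamber $C$, let $V_C$ be the set of vertices $v$ with $\ip xv<0$ for $x\in C$. An edge is \emph{cut} if exactly one of its endpoints lies in $V_C$. We write $\Delta(C)$ for the number of parallel classes of cut edges.

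For a polytope $P$ of any dimension, an integer $N\ge0$ and a real function $\mu$ on the vertices, put
\[
S_N(P,\mu)(x)=\sum_v\mu(v)\ip xv^Nf_v(x).
\]
By \eqref{eq:vertex}, the radial function of $IP$ is given on $C$ by
\begin{equation}\label{eq:rhoC}
\rho_C=\frac{(-1)^{d-1}}{(d-1)!}\,S_{d-1}(P,\mathbf 1_{V_C}).
\end{equation}
If $\rho_C\neq0$, let $X_C$ be the Zariski closure of $\{x\in C\mid\rho_C(x)=1\}$. The \emph{algebraic boundary} $\partial_aIP$ is the Zariski closure of the boundary of $IP$. If the origin is interior to $P$, its irreducible components are the $X_C$. For $d\ge3$ and any $P$, the $X_C$ are its components of dimension $d-1$, since $\rho_{IP}$ is continuous outside finitely many rays \cite[Section 5]{BBMS}.

Let $e$ be a unit vector and $\pi$ the orthogonal projection onto $e^\perp$. Over each vertex $w$ of $\pi P$ lies either a vertex of $P$, or an edge $[a,b]$ with $b-a\in\R_{>0}\,e$. Set $\mu_e(w)=0$ in the first case and $\mu_e(w)=\mu(a)-\mu(b)$ in the second. Every edge parallel to $e$ occurs in this way. The following lemma is a weighted form of the residue recursion for canonical forms \cite{ABL}.

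\begin{lemma}\label{lem:residue}
Let $\dim P\ge2$. The function $S_N(P,\mu)$ has at most simple poles, all on hyperplanes orthogonal to edges, and
\[
\bigl(\ip xe\,S_N(P,\mu)\bigr)\big|_{e^\perp}=S_N(\pi P,\mu_e).
\]
\end{lemma}

\begin{proof}
The first statement is clear from \eqref{eq:fv}. Multiply \eqref{eq:fv} by $\ip xe$ and restrict to $e^\perp$. Only the simplicial cones with a ray parallel to $e$ survive. If $v$ is an endpoint of an edge $[a,b]$ as above, their projections triangulate the cone spanned by $\pi P-w$. So we obtain $f_w$ for $v=a$ and $-f_w$ for $v=b$. Finally, $\ip xa=\ip xb=\ip xw$ for $x\in e^\perp$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
Let $P\subset\R^n$ be a full-dimensional polytope, let $N\ge n\ge1$, and let $\mu\neq0$.
\begin{enumerate}
\item[(a)] If $P=-P$ and $\mu(-v)=(-1)^{N-n}\mu(v)$ for all $v$, then $S_N(P,\mu)\ne0$.
\item[(b)] For all $t$ outside a proper algebraic set, $S_N(P+t,\mu)\neq0$. Here $\mu$ is translated with the vertices.
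\end{enumerate}
\end{lemma}

\begin{proof}
The function $S_N(P+t,\mu)$ is polynomial in $t$, so in (b) it suffices to find one $t$. We use induction on $n$. For $P=[a,b]$ we have $S_N(P,\mu)=(\mu(a)a^N-\mu(b)b^N)x^{N-1}$. In case (a) this equals $-2\mu(b)b^Nx^{N-1}\neq0$. Statement (b) holds because $(a+t)^N$ and $(b+t)^N$ are linearly independent polynomials in $t$.

Let $n\ge2$, and suppose first that $\mu$ is constant. Comparing homogeneous parts in \eqref{eq:brion} shows that $S_N(P,\mu)$ is a non-zero multiple of $\int_P\ip xy^{N-n}dy$. In case (a) the exponent must be even, so the integral is positive for $x\neq0$. In case (b), the integral over $P+t$ has the leading term $\vol(P)\ip xt^{N-n}$ in $t$.

If $\mu$ is not constant, it takes different values at the endpoints of some edge. Then $\mu_e\neq0$ for the direction $e$ of this edge. In case (a),
\[
\mu_e(-w)=\mu(-b)-\mu(-a)=(-1)^{N-(n-1)}\mu_e(w).
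\]
In both cases the induction hypothesis applies to $(\pi P,\mu_e)$, and Lemma~\ref{lem:residue} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:degree}
Let $C$ be a chamber of $P$ with $\rho_C\neq0$, and put $\mu=\mathbf 1_{V_C}$. The degree of $X_C$ is the number of directions $\pm e$ of cut edges for which $S_{d-1}(\pi P,\mu_e)\ne0$. In particular, $\deg X_C\le\Delta(C)$. Moreover:
\begin{enumerate}
\item[(a)] If $P=-P$, then $\deg X_C=\Delta(C)$, and distinct chambers give distinct components.
\item[(b)] For any $P$ and all $t$ outside a proper algebraic set, $\deg X_C=\Delta(C)$ for every chamber $C$ of $P+t$ with $\rho_C\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\rho_C=p/q$ with coprime homogeneous polynomials, so that $\deg p=\deg q-1$. In any factorization of $q-p$ one factor is homogeneous, and it then divides both $p$ and $q$. So $q-p$ is irreducible. It vanishes on the real hypersurface $\{x\in C\mid\rho_C(x)=1\}$, and hence defines $X_C$. Thus $\deg X_C=\deg q$.

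By \eqref{eq:rhoC} and Lemma~\ref{lem:residue}, $q$ is a constant times the product of those forms $\ip xe$ for which $S_{d-1}(\pi P,\mu_e)\neq0$, with one factor per direction. Also, $\mu_e\ne0$ exactly when some cut edge is parallel to $e$. This proves the first statement. Part (b) follows from Lemma~\ref{lem:nonzero}(b) with $N=n=d-1$, since there are finitely many choices of $V_C$ and $e$.

Let $P=-P$. Then $\mu(-v)=1-\mu(v)$, so $\mu_e$ is even. Lemma~\ref{lem:nonzero}(a) with $N=n=d-1$ gives $\deg X_C=\Delta(C)$. For chambers $C\ne C'$, the function $\mu'=\mathbf 1_{V_C}-\mathbf 1_{V_{C'}}$ is odd and non-zero, hence not constant. So $\mu'_e$ is even and non-zero for some edge direction $e$. By the two lemmas, $\rho_C-\rho_{C'}$ has a pole along $e^\perp$. Since $X_C$ determines $q-p$ up to a scalar, it determines $\rho_C$. Therefore $X_C\neq X_{C'}$.
\end{proof}

\begin{example}
The degree can be smaller than $\Delta(C)$, even with the origin in the interior. Let $P$ be the convex hull of the eight points $(1,\pm1,\pm1)$, $(-1,0,\pm1)$, $(2,\pm1,1)$, and let $C$ contain $(0,0,1)$. The cut edges have the two directions $(0,0,1)$ and $(1,0,2)$. Projecting the section to the first two coordinates gives $\rho_C=6/(x_1+2x_3)$. So $X_C$ is a plane.
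\end{example}

\section{The Optimal Degree Bound}

By Theorem~\ref{thm:degree}, it remains to bound the number of edges that a hyperplane can cut. For $d=3$ the count is elementary and close to that of \cite{DLT}. The argument for $d=4$ uses a special case of a lemma of Eppstein and L\"offler \cite[Lemma 1]{EL}, whose short proof we include.

\begin{prop}\label{prop:cut}
Let $P\subset\R^d$, $d\ge3$, be a full-dimensional polytope with $f_1$ edges. A hyperplane that contains no vertex of $P$ meets at most $B_d(f_1)$ edges, with $B_d$ as in \eqref{eq:B}.
\end{prop}

\begin{proof}
Let $D\ge1$ be the number of edges met, and put $U=f_1-D$. After a perturbation, the hyperplane is a level set of a linear height function that takes distinct values on the vertices. Let $G_+$ and $G_-$ be the graphs induced on the vertices above and below it. They are connected, because monotone paths lead to the top and to the bottom vertex. Denote their numbers of edges by $U_+$ and $U_-$. Note that the hyperplane meets either none or two of the edges of each $2$-face.

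\emph{The case $d=3$.} Each edge lies in two facets, so $D$ is the number of facets met. There are at most $\frac23f_1$ facets.

\emph{The case $d=4$.} We show that $G_+$ or $G_-$ contains a cycle. Let $a$ be the lowest vertex of $G_+$. If $a$ is the lowest vertex of a $2$-face, that face gives a cycle in $G_+$. Otherwise no two upward edges at $a$ are adjacent in the vertex figure. They are the vertices of the vertex figure in an open halfspace, so they induce a connected graph. Hence there is at most one of them. A facet of the vertex figure that avoids it corresponds to a facet of $P$ with highest vertex $a$. Any $2$-face of this facet not containing $a$ gives a cycle in $G_-$.

If the two graphs have $k$ and $l$ vertices, it follows that
\[
U\ge k+l-1\ge2\sqrt{kl}-1\ge2\sqrt D-1 .
\]
This is equivalent to $D\le B_4(f_1)$.

\emph{The case $d\ge5$.} Put $c=d-3\ge2$. The claim is equivalent to $D\le U^2/(2c)$. An edge $[a,b]$ with $a\in G_+$ and $b\in G_-$ lies in at least $d-1$ two-dimensional faces. Each of them contains an edge of $G_+$ at $a$ or an edge of $G_-$ at $b$, since otherwise three of its edges would be met. Different faces give different such edges. Therefore
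\begin{equation}\label{eq:degsum}
\deg_{G_+}(a)+\deg_{G_-}(b)\ge c+2 .
\end{equation}
If one of the graphs is a single vertex, then \eqref{eq:degsum} gives $D\le2U/(c+2)$ and $U\ge4$, so $2cD\le4U\le U^2$. Assume from now on that $U_+,U_-\ge1$.

Let $\alpha_i$ and $\beta_i$, for $1\le i\le f_1$, be the numbers of vertices of degree $i$ in $G_+$ and $G_-$. By \eqref{eq:degsum},
\[
D\le\Sigma:=\sum_{i+j\ge c+2}\alpha_i\beta_j .
\]
As $G_+$ is connected, $\alpha$ lies in the polytope
\[
\alpha\ge0,\qquad\sum_i i\alpha_i=2U_+,\qquad\sum_i\alpha_i\le U_++1 .
\]
A vertex of this polytope has at most two non-zero coordinates. If it has two, the last inequality is tight, so the average degree is less than $2$ and $\alpha_1>0$. Hence every vertex has one of the following two forms, for some $i\ge2$ and with all other coordinates zero:
\[
\alpha_i=\frac{2U_+}{i},\qquad\text{or}\qquad\alpha_i=\frac{U_+-1}{i-1},\quad\alpha_1=U_++1-\alpha_i .
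\]
In both cases $\alpha_i\le2U_+/i$. The same description holds for $\beta$, with an index $j\ge2$. Since $\Sigma$ is bilinear, it suffices to bound it at a pair of vertices. The term $\alpha_1\beta_1$ never occurs in $\Sigma$, which leaves three cases.
\begin{itemize}
\item Neither $\alpha_1$ nor $\beta_1$ contributes. Then $\Sigma=0$, or $i+j\ge c+2$ and hence $ij\ge2c$. So $\Sigma\le2U_+U_-/c\le U^2/(2c)$.
\item Both contribute. Then both vertices have the second form, and $i,j\ge c+1$. So
\[
\Sigma\le\frac{(U_++1)(U_--1)+(U_-+1)(U_+-1)}{c}\le\frac{U^2}{2c}.
\]
\item Exactly one contributes, say $\alpha_1$. Then $j\ge c+1$, and
\[
\Sigma\le\frac{2(U_++1)U_-}{c+1}\le\frac{(U+1)^2}{2(c+1)}.
\]
\end{itemize}
For $U\ge2c+1$, the last bound is at most $U^2/(2c)$, and we are done. If $U\le2c$, all three bounds are less than $2c+1$. Then $f_1=D+U\le4c<\binom{d+1}2$, which is impossible for a $d$-polytope.
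\end{proof}

\begin{theorem}\label{thm:bound}
Let $P\subset\R^d$, $d\ge3$, be a full-dimensional polytope with $f_1$ edges. Every hypersurface component of $\partial_aIP$ has degree at most $B_d(f_1)$. For each $d$, equality is attained for infinitely many values of $f_1$, by polytopes with the origin in the interior.
\end{theorem}

\begin{proof}
For $x\in C$ and small $\eps>0$, the cut edges are those met by the hyperplane $\ip xy=-\eps$. So the bound follows from Theorem~\ref{thm:degree} and Proposition~\ref{prop:cut}.

For equality it suffices to find a polytope and a hyperplane, containing no vertex, that meets $B_d(f_1)$ pairwise non-parallel edges. Indeed, we can then move the origin to a generic interior point of $P$ close to the hyperplane and apply Theorem~\ref{thm:degree}(b).

Let $d\ge5$. Take a simple polytope $P_2\subset\R^{d-3}$ with $l$ vertices. It has $k=(d-3)l/2$ edges, and $l$ can be arbitrarily large. Let $P_1\subset\R^2$ be a $k$-gon, and form the join
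\[
P=\conv\bigl(P_1\times\{0\}\times\{1\}\ \cup\ \{0\}\times P_2\times\{-1\}\bigr).
\]
Then $f_1=kl+2k$ and $B_d(f_1)=kl$. The hyperplane $y_d=0$ meets $kl$ edges. Their directions $(a,-b,2)$, for vertices $a\in P_1$ and $b\in P_2$, are pairwise non-parallel.

Let $d\in\{3,4\}$ and $k\ge3$. Let $P_1\subset\R^2$ be a $(k+1)$-gon with a vertex at the origin. Let $P_2\subset\R^{d-2}$ be a segment if $d=3$ and a $k$-gon if $d=4$, with the origin in its interior. Put
\[
P=\conv\bigl(P_1\times\{0\}\ \cup\ \{0\}\times P_2\bigr).
\]
Its support function is $\max(h_{P_1}(u),h_{P_2}(w))$. From this we read off that $P_2$ is a face of $P$, and that $P$ has three kinds of edges: those of $P_2$, the $k-1$ edges of $P_1$ that avoid the origin, and all segments from a non-zero vertex $a$ of $P_1$ to a vertex $b$ of $P_2$. A hyperplane that cuts off the face $P_2$ meets exactly the edges of the third kind. Their directions $(a,-b)$ are pairwise non-parallel, because no two of the vertices $a$ are. For $d=3$ we get $2k$ out of $f_1=3k$ edges. For $d=4$ we get $k^2$ out of $f_1=k^2+2k-1$ edges. In both cases the number is $B_d(f_1)$.
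\end{proof}

\section{The Cube}\label{sec:cube}

We return to the cube $[-1,1]^d$. A chamber $C$ is determined by the function $\theta_C(v)=\sgn\ip xv$ on $\{-1,1\}^d$, where $x\in C$. The functions that arise are the self-dual threshold functions. Let $N_k$ be the number of those in $k$ variables that depend on every variable.

\begin{theorem}\label{thm:cube}
The algebraic boundary of the intersection body of $[-1,1]^d$ has exactly $\binom dkN_k$ irreducible components of degree $k$. In particular, it has exactly $2d$ linear components and no quadratic ones. For $d\ge3$, the degrees that occur are $1,3,4,\dots,d$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:degree}(a), the components correspond bijectively to the chambers, and $\deg X_C=\Delta(C)$. An edge in the $i$th coordinate direction is cut exactly when $\theta_C$ depends on $v_i$. So the degree is the number of variables on which $\theta_C$ depends.

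Let $T$ be the set of these variables. Averaging $\ip xv$ over the signs outside $T$ shows that $\theta_C(v)=\sgn\sum_{i\in T}x_iv_i$. Conversely, any self-dual threshold function in the variables $T$ comes from a chamber of the $d$-cube, by extending its weights with zeros. This gives the count $\binom dkN_k$.

The odd functions $\{-1,1\}^2\to\{-1,1\}$ are $\pm v_1$ and $\pm v_2$, so $N_1=2$ and $N_2=0$. For $k\ge3$, the weights $(k-2,1,\dots,1)$ give an odd sum at every vertex. The resulting function depends on all $k$ variables, so $N_k>0$.
\end{proof}

This proves the conjecture of \cite[Section 6]{BBMS}. It also explains the observation made there that, for $3\le d\le5$, the highest degree equals the dimension. The chamber counts $14$, $104$, $1882$ for $d=3,4,5$ give $N_3=8$, $N_4=64$ and $N_5=1472$. For $d=5$ the theorem then yields $10$, $80$, $320$ and $1472$ components of degrees $1$, $3$, $4$ and $5$, in agreement with the computation in \cite[Table 1]{BBMS}.

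\end{document}
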